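\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}

\title[Eulerian idempotents on products of exponentials]{Eulerian idempotents on products of exponentials: coefficients and support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff series, Goldberg coefficients, Eulerian idempotents}
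\subjclass{05E05, 17B01, 11B73}

\begin{document}

\begin{abstract}
Lehner, Novelli and Thibon gave a $t$-analogue of Goldberg's formula, which computes the image of $e^{a_1}\cdots e^{a_d}$ under every Eulerian idempotent. We extend it to arbitrary products of exponentials, with repeated letters. We then show that almost every word occurs in each of their images: apart from the words excluded by a parity rule, at most $C_d\,d^n/\sqrt n$ words of length $n$ are missing from the $k$th power of the Hausdorff series. The bound is uniform in $k$, and the order $n^{-1/2}$ is optimal. The case $d=2$, $k=1$ answers a question of Van-Brunt and Visser.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few formal series have been expanded as often as the logarithm of a product of exponentials. For noncommuting variables $a_1,\dots,a_d$, let
\begin{equation}\label{eq:g}
g=e^{a_1}e^{a_2}\cdots e^{a_d},\qquad H=\log g .
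\end{equation}
The coefficient of a word in the Hausdorff series $H$ is an integral of a product of Eulerian polynomials. This is Goldberg's formula \cite{Gol}, see also \cite[Theorem 3.11]{Reu} and \cite{KHS}. It has been rederived from Hopf algebras \cite{FPT} and from noncommutative probability \cite{HL}, where the same numbers govern mixed cumulants. The series $H^k/k!$ is the image of $g$ under the $k$th Eulerian idempotent, and all these images are encoded in
\begin{equation}\label{eq:gt}
g^t=\sum_{k\ge0}t^k\frac{H^k}{k!}=\sum_u c_u(t)\,u,\qquad c_u^{[k]}:=[t^k]\,c_u(t).
\end{equation}
The main theorem of Lehner, Novelli and Thibon \cite{LNT} is a closed formula for $c_u(t)$.

That formula has two limitations. It requires distinct letters in the exponentials, which excludes products such as $e^{a_1/2}e^{a_2}e^{a_1/2}$ or $e^{a_1}e^{a_2}e^{-a_1}e^{-a_2}$. Moreover, it gives $c_u^{[k]}$ as a sum of terms of both signs, so that it does not tell which words actually occur. The first limitation is removed by Theorem~\ref{thm:matrix}, where the Eulerian polynomials become matrices. Unlike in the algorithms of \cite{Rei,VV}, the size of these matrices does not depend on the word.

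The second point is harder, and occupies most of the paper. If $u$ has length $n$ and as many ascents as descents, then $c_u(t)$ has the parity of $n$, so that $c_u^{[k]}=0$ for $n-k$ odd. We call these zeros \emph{forced}, and all the others \emph{accidental}. Our main result, Theorem~\ref{thm:main}, is the estimate
\begin{equation}\label{eq:main}
\#\{u:\ |u|=n,\ c_u^{[k]}\text{ is an accidental zero}\}\le C_d\,\frac{d^n}{\sqrt n}\qquad(1\le k\le n).
\end{equation}
Its consequences are summarized in Table~\ref{tab:support}.

\begin{table}[ht]
\begin{tabular}{c|c|c}
\toprule
 & $n-k$ even & $n-k$ odd\\
\midrule
$d=2$ & $O(n^{-1/2})$, attained for $k=n-2$ & $\frac12+O(n^{-1/2})$\\
$d\ge3$ & $O(n^{-1/2})$ & exactly of order $n^{-1/2}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Proportion of the words of length $n$ missing from $H^k$}
\label{tab:support}
\end{table}

The closest earlier work concerns $d=2$ and $k=1$. Let $\#_n$ be the number of words of length $n$ occurring in $\log(e^{a_1}e^{a_2})$. Van-Brunt and Visser \cite{VV} proved that $\#_p=2^p-2$ and $\#_{p+1}=2^p-4$ for every odd prime $p$, and asked whether $\liminf \#_n/2^n=1/2$. By \eqref{eq:main} the answer is yes: $\#_n/2^n$ tends to $1$ along the odd integers and to $1/2$ along the even ones. Hofst\"atter \cite{Hof1,Hof2} determined the least common denominator in each degree. We know of no earlier density result valid for all lengths, even for $k=1$.

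The proof of \eqref{eq:main} is $p$-adic. Local substitutions in a word make $c_u^{[k]}$, up to a nonzero factor, an analytic function of the number of substitutions, and Skolem's method bounds its zeros. This requires lower bounds for the $p$-adic size of numbers akin to Stirling numbers of the first kind, whose valuations are irregular (see \cite{LS}). We get them in §\ref{ssec:gap} by showing that several consecutive ones cannot all be small. Logarithmic losses are then removed by averaging when $k$ is small (§\ref{sec:low}), and by the determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB} when $k$ is large (§\ref{sec:high}).

\section{Words and polynomials}

\subsection{Blocks}
The alphabet is $\{a_1<\dots<a_d\}$, with $d\ge2$, and $a_i$ is written $i$ in examples. A nonempty word factors uniquely into \emph{blocks},
\[
u=b_1^{j_1}b_2^{j_2}\cdots b_s^{j_s},\qquad b_i\ne b_{i+1}.
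\]
Let $\des u$ and $\asc u$ count the $i$ such that $b_i>b_{i+1}$ and $b_i<b_{i+1}$ respectively. We set
\[
n=|u|,\qquad r=\asc u,\qquad \delta=\des u-\asc u,
\]
so that $s=2r+\delta+1$, and define $\epsilon\in\{0,1\}$ by $\epsilon\equiv n-s\pmod 2$.

\subsection{Eulerian polynomials}
We use them in the form
\begin{equation}\label{eq:F}
\frac{e^z-1}{1-x(e^z-1)}=\sum_{j\ge1}F_j(x)\frac{z^j}{j!},\qquad F_j(x)=\sum_{i=1}^j i!\,S(j,i)\,x^{i-1}.
\end{equation}
Put $q=x(1+x)$. The recurrence of the Stirling numbers $S(j,i)$ reads $F_{j+1}=\frac{d}{dx}(qF_j)$.

\begin{lemma}\label{lem:G}
There are polynomials $G_j\in1+2q\,\ZZ[2q]$ such that $F_j=G_j(q)$ for $j$ odd and $F_j=(1+2x)G_j(q)$ for $j$ even.
\end{lemma}

\begin{proof}
We have $F_1=1$, $dq/dx=1+2x$ and $(1+2x)^2=1+4q$. The recurrence becomes $G_{j+1}=\frac d{dq}(qG_j)$ for $j$ odd, and $G_{j+1}=2qG_j+(1+4q)\frac d{dq}(qG_j)$ for $j$ even. Both operations preserve $1+2q\,\ZZ[2q]$.
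\end{proof}

For example, $G_1=G_2=1$, $G_3=1+6q$ and $G_4=1+12q$. The leading coefficient of $G_j$ is $j!$ or $j!/2$.

\subsection{Binomial polynomials}
Let $\LL$ be the linear map $x^{i-1}\mapsto\binom ti$. By Vandermonde's identity,
\begin{equation}\label{eq:vdm}
\LL\bigl(x^a(1+x)^b\bigr)=\binom{t+b}{a+b+1}.
\end{equation}
For fixed $\delta,\epsilon$ and $r\ge\max(0,-\delta)$, define
\[
D_r(t)=(2t-\delta)^\epsilon\prod_{i=-r}^{r+\delta}(t-i),\qquad n_r=\deg D_r=2r+\delta+1+\epsilon .
\]
Writing $1+2x=x+(1+x)$, we get from \eqref{eq:vdm}
\begin{equation}\label{eq:LD}
\LL\bigl(x^\delta(1+2x)^\epsilon q^r\bigr)=\frac{D_r(t)}{n_r!}.
\end{equation}
The roots of $D_r$ are symmetric about $\delta/2$, and
\begin{equation}\label{eq:rec}
D_r=\bigl(\eta-r(r+\delta)\bigr)D_{r-1},\qquad\text{where }\eta=t(t-\delta).
\end{equation}

\section{An extension of the $t$-Goldberg formula}

\subsection{Arbitrary products}
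Consider
\[
\tilde g=e^{\alpha_1a_{f(1)}}e^{\alpha_2a_{f(2)}}\cdots e^{\alpha_Na_{f(N)}},
\]
where the $\alpha_i$ are scalars and $f$ is any map. For a letter $b$, let $I_b=\{i:a_{f(i)}=b\}$ and $\Sigma_b=\sum_{i\in I_b}\alpha_i$. For $i,i'\in I_b$, let $\sigma_{ii'}$ be the sum of the $\alpha_h$, $h\in I_b$, met strictly between $i$ and $i'$ when going cyclically forward from $i$. In particular, $\sigma_{ii}=\Sigma_b-\alpha_i$.

Let $y_i=e^{\alpha_iz}-1$, and let $\chi$ denote the truth value. Define $N\times N$ matrices $K$ and $\mathsf M_b(z)=\sum_j\mathsf M_{b,j}z^j$ by
\[
K_{ii'}=x+\chi(i<i'),\qquad
\mathsf M_b(z)_{ii'}=\chi(i=i')\,y_i+\frac{y_i\,y_{i'}\,K_{ii'}\,e^{\sigma_{ii'}z}}{1-x(e^{\Sigma_bz}-1)}\quad(i,i'\in I_b),
\]
the other entries of $\mathsf M_b$ being zero. Let $\mathbf 1$ be the column vector of ones.

\begin{theorem}\label{thm:matrix}
The coefficient of $u=b_1^{j_1}\cdots b_s^{j_s}$ in $\tilde g^{\,t}$ is
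\[
\LL\bigl(\mathbf 1^{T}\,\mathsf M_{b_1,j_1}\,K\,\mathsf M_{b_2,j_2}\,K\cdots K\,\mathsf M_{b_s,j_s}\,\mathbf 1\bigr).
\]
\end{theorem}

\begin{proof}
We use the classical resolvent expansion, see \cite{MP,Lak}. We have $\tilde g^{\,t}=1+\LL(\Gamma)$, where $\Gamma=\sum_{i\ge1}x^{i-1}(\tilde g-1)^i$. Now $\tilde g-1$ is the sum, over nonempty increasing sequences of indices, of the products of the $e^{\alpha_ia_{f(i)}}-1$. Thus $\Gamma$ is a sum over sequences of indices cut into increasing segments, each cut having weight $x$. A cut between consecutive entries $i,i'$ is optional if $i<i'$ and compulsory otherwise, whence a weight $K_{ii'}$.

Group together consecutive indices carrying the same letter. These groups produce the blocks of $u$. It remains to show that $\mathsf M_b(z)_{ii'}$ is the total weight of the sequences in $I_b$ going from $i$ to $i'$, with $b$ replaced by $z$.

The sequence of length one gives $\chi(i=i')y_i$. Those of length at least two without a cut give $\chi(i<i')\,y_iy_{i'}e^{\sigma_{ii'}z}$. Those with a cut consist of a first segment, a last one, and any number of nonempty segments in between. They give
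\[
y_iy_{i'}\,\frac{x\,e^{(\sigma_{ii'}+\chi(i<i')\Sigma_b)z}}{1-x(e^{\Sigma_bz}-1)} .
\]
The three terms add up to $\mathsf M_b(z)_{ii'}$.
\end{proof}

\begin{example}
For $\tilde g=e^{a_1/2}e^{a_2}e^{a_1/2}$ and $u=112$, the matrix product is $\frac18+x+x^2$. The coefficient of $u$ in $\tilde g^{\,t}$ is therefore $t^3/6-t/24$.
\end{example}

\subsection{Distinct letters}
From now on, $g$ is the product \eqref{eq:g}. Each $\mathsf M_b$ has then a single nonzero entry, the series \eqref{eq:F}, and Theorem~\ref{thm:matrix} reduces to
\begin{equation}\label{eq:LNT}
c_u(t)=\LL\Bigl(x^{\des u}(1+x)^{\asc u}\prod_{i=1}^s\frac{F_{j_i}(x)}{j_i!}\Bigr).
\end{equation}
In view of \eqref{eq:vdm}, this is the theorem of \cite{LNT}. Since $[t]\LL(\phi)=\int_{-1}^0\phi(x)\,dx$, its linear term is Goldberg's formula.

Let $e$ be the number of blocks of even length, so that $e\equiv\epsilon\pmod2$, and put
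\[
G_u=(1+4q)^{\lfloor e/2\rfloor}\prod_iG_{j_i}\ \in\ 1+2q\,\ZZ[2q].
\]
Then $n_r+2\deg G_u=n$. Lemma~\ref{lem:G} and \eqref{eq:LD} turn \eqref{eq:LNT} into
\begin{equation}\label{eq:sym}
j_1!\cdots j_s!\;c_u(t)=\sum_{i\ge0}\bigl([q^i]G_u\bigr)\frac{D_{r+i}(t)}{n_{r+i}!}.
\end{equation}
If $\delta=0$, every $D_{r+i}$ has the parity of $n$. This explains the forced zeros.

\begin{example}
For $u=113223$ we have $r=2$, $\delta=-1$, $\epsilon=0$ and $G_u=1+4q$. Hence $c_u(t)=\frac14\binom{t+2}4+\binom{t+3}6$.
\end{example}

\section{The support of the powers of the Hausdorff series}

\subsection{Accidental zeros}

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ with the following property. For all $1\le k\le n$, at most $C_d\,d^n/\sqrt n$ words $u$ of length $n$ satisfy both $c_u^{[k]}=0$ and
\begin{equation}\label{eq:parity}
\des u\ne\asc u\quad\text{or}\quad k\equiv n\pmod 2 .
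\end{equation}
\end{theorem}

The proof starts in §\ref{ssec:subst} and ends in §\ref{sec:high}. All implied constants depend only on $d$, and $n$ is assumed to be large.

\begin{corollary}\label{cor:table}
The proportion of the words of length $n$ missing from $H^k$ is as given in Table~\ref{tab:support}, uniformly for $1\le k\le n$.
\end{corollary}

\begin{proof}
For $d=2$, we have $\delta=0$ if and only if the first and last letters agree, which is the case for half of the words. This gives the first row, except for the lower bound at $k=n-2$.

In degree $n$, the series $H^{n-2}$ is a sum of products of copies of $H_1=a_1+a_2$ with either one factor $H_3$ or two factors $H_2$. Let $x_i=u_{i+1}-u_i\in\{0,\pm1\}$. The coefficient of $u_iu_{i+1}$ in $H_2$ is $x_i/2$, and that of $u_iu_{i+1}u_{i+2}$ in $H_3$ is $(x_i^2+x_{i+1}^2+4x_ix_{i+1})/12$. The number of blocks of length one is $s_1=x_1^2+x_{n-1}^2-\sum x_ix_{i+1}$. Summing over all positions, we find
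\[
(n-2)!\;c_u^{[n-2]}=\frac{3\delta^2+s-1-2s_1}{24}.
\]
This vanishes for the $2\binom{2m+1}m\binom{n-2m-2}m$ words with $s=2m+1$ and $s_1=m$. For $|m-n/4|\le\sqrt n$, this number is of order $2^n/n$, which gives $\gg2^n/\sqrt n$ accidental zeros in all.

For $d\ge3$, we must show that $\delta=0$ has probability of order $n^{-1/2}$. Cut $u$ into factors of length $4$. With exponentially small probability of failure, $\gg n$ of them are $1231$ or $1321$. Exchanging these two factors changes $\delta$ by $2$, so that the upper bound follows from the bound for the largest binomial probability.

For the lower bound, consider the words $u'1\tilde u''$ or $u'11\tilde u''$, according to the parity of $n$, where $|u'|=|u''|$ and the tilde denotes reversal. They have $\delta=\delta(u'1)-\delta(u''1)$. These two terms are independent, with the same law and variance $O(n)$. By the inequalities of Chebyshev and Cauchy--Schwarz, they coincide with probability $\gg n^{-1/2}$.
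\end{proof}

\subsection{Two substitutions}\label{ssec:subst}
Cut each word of length $n$ into consecutive factors of length $8$ and a remainder. Call two words equivalent if they differ by substitutions
\[
21112222\leftrightarrow21212222,\qquad 21122112\leftrightarrow21111212
\]
performed on these factors. From left to right, the first one replaces a block of length $3$ by blocks of lengths $1,1,1$. The second one replaces blocks of lengths $2,2,2$ by blocks of lengths $4,1,1$. Neither changes $\delta$ or $\epsilon$.

Let $N_1,N_2$ be the numbers of factors of the two kinds in a given class, and let $m_1,m_2$ count those which are in the right-hand form. For a uniform word in the class, $m_1$ and $m_2$ are independent binomial variables with parameters $(N_1,\frac12)$ and $(N_2,\frac12)$. Moreover,
\begin{equation}\label{eq:family}
r=r_0+m_1,\qquad G_u=G_0\,(1+6q)^{-m_1}\Bigl(\frac{1+12q}{1+4q}\Bigr)^{m_2},
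\end{equation}
where $r_0$ and $G_0$ belong to the word with $m_1=m_2=0$. Set
\[
P=\exp\sqrt{\log n},\qquad E=2\lceil3\log_2n\rceil,\qquad c_0=d^{-8}/8 .
\]
All but a proportion $o(1/n)$ of the words lie in classes where $N_1,N_2\ge c_0n$ and all blocks are shorter than $P$. We fix such a class, satisfying \eqref{eq:parity}. Note that $r_0$ and $r_0+\delta$ are at least $N_2$. Theorem~\ref{thm:main} will follow from
\begin{equation}\label{eq:goal}
\Pr\bigl(c_u^{[k]}=0\bigr)=O(n^{-1/2})\quad\text{in this class.}
\end{equation}

\section{Linear forms over the $p$-adic numbers}

\subsection{The index of a linear form}
Let $v$ be the $p$-adic valuation, and fix a real \emph{weight} $\omega$. The series $\phi=\sum\phi_iX^i$ over $\QQ_p$ such that $v(\phi_i)+i\omega\to\infty$ form a complete ring, with valuation $w(\phi)=\min_i(v(\phi_i)+i\omega)$. We write $\phi\sim\psi$ if $w(\phi-\psi)>w(\psi)$.

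Let $\Lambda$ be a nonzero linear form such that $v(\Lambda(X^i))-i\omega\to\infty$, extended to this ring by continuity. Put
\[
\nu=\min_i\bigl(v(\Lambda(X^i))-i\omega\bigr).
\]
The \emph{index} $\iota$ of $\Lambda$ is the least $i$ at which this minimum is attained. It is a nondecreasing function of $\omega$, and
\begin{equation}\label{eq:index}
v(\Lambda(\phi))\ge\nu+w(\phi),\qquad\text{with equality if }\phi\sim cX^\iota,\ c\ne0 .
\end{equation}

Recall Strassmann's theorem \cite[Chapter 4]{Cas}: a nonzero series $\sum c_im^i$ with $c_i\to0$ has at most $i_0$ zeros in $\ZZ_p$, where $i_0$ is the largest $i$ for which $v(c_i)$ is minimal.

\begin{lemma}\label{lem:zeros}
Let $A\sim1$ and $\rho-1\sim cX^e$, with $\kappa:=w(cX^e)\ge\frac3{2(p-1)}$. Put $\Phi_A(m)=\Lambda(A\rho^m)$.
\begin{enumerate}
\item[(a)] If $e=1$, then $\Phi_A$ has at most $3\iota$ integer zeros.
\item[(b)] If $e=2$ and $\sigma-1\sim c'X$ with $w(c'X)=\kappa/2$, then one of $\Phi_A$ and $\Phi_{A\sigma}$ has at most $3\iota$ integer zeros.
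\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa>1/(p-1)$, we have $\lambda:=\log\rho\sim cX^e$ and $\Phi_A(m)=\sum_i\Lambda(A\lambda^i)m^i/i!$. As $v(i!)\le i/(p-1)\le2i\kappa/3$, the coefficient of $m^i$ has valuation at least $\nu+i\kappa/3$. The same holds for $\Phi_{A\sigma}$. By Strassmann's theorem, it suffices to find one coefficient of valuation at most $\nu+\iota\kappa$.

Such a coefficient is provided by the equality case of \eqref{eq:index}. In (a), take that of $m^\iota$. In (b), take that of $m^{\iota/2}$ in $\Phi_A$ if $\iota$ is even. If $\iota$ is odd, the coefficient of $m^{(\iota-1)/2}$ in $\Phi_{A\sigma}-\Phi_A$ has valuation at most $\nu+\iota\kappa/2$, so that the same is true in one of the two series.
\end{proof}

\subsection{Gaps in the coefficients}\label{ssec:gap}
Define linear forms on the polynomials in $\eta=t(t-\delta)$ by
\[
\II_r(\phi)=[t^k]\,D_r(t)\phi(\eta).
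\]
Since $t$ divides $D_r$ and $\eta$, we have $\II_r(\eta^i)=0$ for $i\ge k$. On the other hand, $\II_r\ne0$. Indeed, if $\delta\ne0$, then $D_r\eta^{k-1}$ has order exactly $k$ at $t=0$. If $\delta=0$, then $k\equiv n\equiv1+\epsilon\pmod 2$ by \eqref{eq:parity}, and $D_r\eta^{(k-1-\epsilon)/2}$ has order $k$.

For an integer $l\ge0$, put
\[
\omega_l=l+\min(l,v(\delta)).
\]
Let $M_l$ be the number of roots of $D_r$ of valuation at least $l$, counted with multiplicity. Let $W_l$ be the least valuation of a coefficient of $D_r(p^l\tau)$.

\begin{proposition}\label{prop:gap}
Let $p\le n$ and $n_r\le n$. The numbers
\[
v(\II_r(\eta^i))-(W_l-kl+i\omega_l)
\]
are nonnegative. If $M_{l+1}+2E\le k\le M_l+2E$, one of those with $i\le5pE$ is less than $E$.
\end{proposition}

\begin{proof}
Put $t=p^l\tau$, $\DD(\tau)=p^{-W_l}D_r(t)$ and $Y=p^{-\omega_l}\eta=\tau(\alpha\tau-\beta)$. Here $\alpha,\beta$ are integers. If $v(\delta)<l$, then $p\mid\alpha$ and $\beta$ is a unit. Otherwise $\alpha=1$ and $\beta=\delta/p^l$. The reduction of $\DD$ modulo $p$ has order $M_{l+1}$ and degree $M_l$.

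Let $\JJ(\phi)=[\tau^k]\,\DD\phi$. The numbers in the statement are the $v(\JJ(Y^i))$, which proves the first assertion. Assume, for a contradiction, that
\begin{equation}\label{eq:hyp}
\JJ(Y^i)\equiv0\pmod{p^E}\qquad(0\le i\le5pE).
\end{equation}
Set $\Pi=(Y^p-Y)^E$ and $T=3pE$. Primes will denote derivatives in $\tau$. We shall use the fact that a polynomial which is nonzero modulo $p$ is not a zero divisor modulo any power of $p$.

\emph{Step 1. For $U=\DD$ and for $U=\DD\Pi$, there is $Q\in\ZZ_p[Y]$, of degree less than $(p+1)E$ in $Y$, such that}
\begin{equation}\label{eq:ode}
2\Pi\,U'\equiv Y'Q\,U\pmod{p^E}.
\end{equation}
For $c\in\QQ_p$, let $\ell_c=Y-c$ if $v(c)\ge0$, and $\ell_c=1-Y/c$ otherwise. There is $Q_c$ of degree less than $(p+1)E$ such that $\Pi\,d\ell_c/dY\equiv Q_c\ell_c\pmod{p^E}$. In the first case, this is because $\Pi$ vanishes modulo $p^E$ at $Y=c$. In the second case, $\ell_c$ has the inverse $\sum_{i<E}(Y/c)^i$ modulo $p^E$.

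By the symmetry of its roots $\zeta$, the square of $D_r$ is proportional to $\prod_\zeta(\eta-\zeta(\zeta-\delta))$. Also, $Y^p-Y$ splits over $\ZZ_p$. By Gauss's lemma, $U^2$ is therefore a unit times a product of factors $\ell_c$. With $Q=\sum Q_c$, we get $\Pi\,(U^2)'\equiv Y'Q\,U^2$, and we cancel $U$.

\emph{Step 2. We have $\JJ(\Pi\tau^i)\equiv0\pmod{p^{E/2}}$ for $0\le i\le T$.}

If $p\mid\alpha$, repeated use of $\beta\tau=\alpha\tau^2-Y$ expresses $\tau^i$ modulo $p^E$ as a polynomial in $Y$ of degree at most $i+E$. Then \eqref{eq:hyp} applies.

If $\alpha=1$, write $\tau^i=\psi_0(Y)+\tau\psi(Y)$, where $\psi_0,\psi$ have degree at most $T/2$. By \eqref{eq:hyp}, only $\JJ(\tau\psi\Pi)$ has to be considered. For $\delta=0$ it vanishes, because $Y=\tau^2$ and $\DD$ has the parity of $k$.

For $\delta\ne0$, let $\phi=YY'\psi\Pi$. We have $Y'^2=4Y+\beta^2$ and $Y''=2$. Hence, by \eqref{eq:ode}, $2(\phi\DD)'$ is congruent modulo $p^E$ to $\DD$ times a polynomial in $Y$ of degree at most $5pE$. Therefore
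\[
0\equiv2\,[\tau^k](\phi\DD)'=2(k+1)\JJ(\phi/\tau)\pmod{p^E}.
\]
As $\phi/\tau=(2Y+\beta^2-\beta\tau)\psi\Pi$, it follows that $p^E$ divides $2(k+1)\beta\,\JJ(\tau\psi\Pi)$. This suffices, since $0<|2(k+1)\beta|<n^3\le p^{E/2}$.

\emph{Step 3. The contradiction.} We now work modulo $p^{E/2}$, with $U=\DD\Pi$. By Step 2, $U\equiv U_-+U_+$, where $U_-$ has degree less than $k-T$ and $U_+$ has order greater than $k$. The reduction of $U$ modulo $p$ has order at most $M_{l+1}+2E\le k$ and degree at least $M_l\ge k-T$. So both $U_-$ and $U_+$ are nonzero modulo $p$.

The operator $2\Pi\frac d{d\tau}-Y'Q$ changes degrees by amounts between $-1$ and $T$. The images of $U_-$ and $U_+$ thus have no monomial in common, and each of $U_\pm$ satisfies \eqref{eq:ode} modulo $p^{E/2}$. Consequently $2(U_+'U_--U_+U_-')\equiv0$.

In the ring of Laurent series over $\ZZ/p^{E/2}$, the element $U_-$ is invertible and $2(U_+/U_-)'=0$. Let $e$ be the order of the reduction of $U_+/U_-$ modulo $p$. The coefficient of $\tau^e$ in $U_+/U_-$ is a unit, so that $p^{E/2}$ divides $2e$. But $0<e\le n+2pE$, while $p^{E/2}\ge n^3$.
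\end{proof}

\section{The lower idempotents}\label{sec:low}

In this section we prove \eqref{eq:goal} for $k\le n/P$, using $p=2$.

\subsection{Variation of the index}
Let $\iota_h(r)$ and $\nu_h(r)$ be the invariants of $\II_r$ for the weight $\omega_h$. Then $\iota_h(r)\le\iota_{h+1}(r)$. Let
\[
S_h=\{r:\ 2^h\mid r\ \text{ or }\ 2^h\mid r+\delta\}.
\]

\begin{lemma}\label{lem:saw}
We have
\[
\nu_h(r)\ge\nu_h(r-1)+\min(v(r),h)+\min(v(r+\delta),h).
\]
If $r\notin S_h$, equality holds and $\iota_h(r)=\iota_h(r-1)$. If $r\in S_h$ and $\iota_h(r-1)>0$, equality holds and $\iota_h(r)=\iota_h(r-1)-1$.
\end{lemma}

\begin{proof}
Let $c=r(r+\delta)$. The two smallest of $v(r)$, $v(r+\delta)$, $v(\delta)$ are equal. It follows that $v(c)\ge\omega_h$ if and only if $r\in S_h$, and that
\[
\min(v(c),\omega_h)=\min(v(r),h)+\min(v(r+\delta),h).
\]
By \eqref{eq:rec}, $\II_r(\eta^i)=\II_{r-1}(\eta^{i+1})-c\,\II_{r-1}(\eta^i)$, which gives the inequality. Subtract $i\omega_h$ from the valuations of the two terms, and write $\nu=\nu_h(r-1)$, $\iota=\iota_h(r-1)$. If $v(c)<\omega_h$, the first term always exceeds $\nu+v(c)$, and the second one first reaches this value at $i=\iota$. If $v(c)\ge\omega_h$ and $\iota>0$, the first term first reaches $\nu+\omega_h$ at $i=\iota-1$, and the second one exceeds this value for all $i<\iota$.
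\end{proof}

Put
\[
I_0=11E,\qquad j=\lceil2\log_2I_0\rceil,\qquad h_1=3+j\lceil8\log I_0\rceil,\qquad L=2^{h_1}.
\]
Then $h_1=O((\log\log n)^2)$, so that $\log^2n\le L=o(P)$.

\begin{lemma}\label{lem:mean}
On any interval $\RR\subseteq[r_0,r_0+N_1]$ of at least $L$ integers, the mean value of $\iota_3$ is at most $25$.
\end{lemma}

\begin{proof}
We first show that $\iota_{h_1}(r)\le I_0$ on $\RR$. This is clear if $k\le2E+2$, since any index of $\II_r$ is less than $k$. Otherwise, note that $c_0n\le n_r\le n$, that $M_0\ge n_r-1\ge k$, and that $M_l\le2$ for large $l$. Let $l$ be maximal such that $k\le M_l+2E$. Then
\[
k>M_{l+1}+2E\ge\lfloor(n_r-1)/2^{l+1}\rfloor ,
\]
whence $2^l\gg P$ and $l>h_1$. Put $\Delta=\omega_l-\omega_{h_1}\ge1$. By Proposition~\ref{prop:gap}, $v(\II_r(\eta^i))-i\omega_{h_1}$ is always at least $W_l-kl+i\Delta$, and it is less than $W_l-kl+i\Delta+E$ for some $i\le10E$. So the index is at most $11E$.

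Now let $3\le h'=h-j$ with $h\le h_1$. Cut $\RR$ just before each point of $S_h$. This gives at most $5|\RR|/2^h$ pieces. On a piece, $\iota_h$ has a constant value $I\le I_0$, and $\iota_{h'}\le I$. Let $y=\lfloor I/4\rfloor$ and $T=2^{h'}y$.

Suppose that $r$ and $r+T$ lie in the piece. The interval $(r,r+T]$ contains $y$ or $2y$ points of $S_{h'}$. By Lemma~\ref{lem:saw}, either $\iota_{h'}(r)<2y\le I-y$, or $\iota_{h'}(r+T)\le I-y$. Hence
\[
\iota_{h'}(r)+\iota_{h'}(r+T)\le2I-y\le\tfrac74I+1 .
\]
If $y\ge1$, the piece can be arranged in pairs $(r,r+T)$, except for fewer than $2T$ points. These contribute at most $2TI\le2^h/2$ to the sum of $\iota_{h'}$. If $y=0$, then $\iota_{h'}\le\frac78I+\frac12$ throughout the piece.

Denoting means over $\RR$ by a bar, we obtain $\bar\iota_{h'}\le\frac78\bar\iota_h+3$. After $\lceil8\log I_0\rceil$ iterations starting from $h_1$, this gives $\bar\iota_3\le1+24$.
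\end{proof}

\subsection{Counting the zeros}
Define linear forms on the polynomials in $q$ by
\[
\Lambda_r(q^i)=\frac{n_r!}{n_{r+i}!}\,\II_{r+i}(1).
\]
By \eqref{eq:sym}, $c_u^{[k]}$ is a nonzero multiple of $\Lambda_r(G_u)$. We give $q$ the weight $-1/2$, and put
\[
V(r)=\sum_{e\ge1}\max\bigl(0,\ v(n_r+e)-e/16\bigr).
\]

\begin{lemma}\label{lem:Lambda}
The form $\Lambda_r$ has an index, which is $O(1+\iota_3(r)+V(r))$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_3(r)$. By Lemma~\ref{lem:saw},
\[
v(\II_{r+i}(1))\ge\nu+2\bigl(\lfloor i/2\rfloor+\lfloor i/4\rfloor+\lfloor i/8\rfloor\bigr)\ge\nu+\tfrac74i-6 .
\]
The valuation of a product of $2i$ consecutive integers exceeds the largest valuation of a factor by at most $2i$. Hence $v(n_{r+i}!/n_r!)\le2i+V(r)+i/8$, and
\[
v(\Lambda_r(q^i))+i/2\ge\nu+i/8-V(r)-6 .
\]
On the other hand, let $i$ be minimal such that $\iota_3(r+i)=0$. By Lemma~\ref{lem:saw}, $i\le8\iota_3(r)$ and $v(\II_{r+i}(1))=\nu_3(r+i)\le\nu+6i$. For this $i$ we get $v(\Lambda_r(q^i))+i/2\le\nu+52\,\iota_3(r)$. Comparing the two bounds proves the lemma.
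\end{proof}

The mean of $V$ on an interval $\RR$ as in Lemma~\ref{lem:mean} is also bounded. Indeed, $V(r)$ is at most the number of pairs of positive integers $(e,y)$ such that $y>e/16$ and $2^y\mid n_r+e$. Only $O(\log^2n)$ pairs occur at all, and each one occurs for at most $2^{1-y}|\RR|+1$ values of $r$.

Cut $[r_0,r_0+N_1]$ into intervals of lengths between $L$ and $2L$. The law of $m_1$ is unimodal, with maximum $O(n^{-1/2})$. The sum over these intervals of the length times the largest probability is therefore $1+O(Ln^{-1/2})$. By Lemmas~\ref{lem:mean} and~\ref{lem:Lambda}, the expected index of $\Lambda_{r_0+m_1}$ is $O(1)$.

For fixed $m_1$, \eqref{eq:family} reads $G_u=A\rho^{m_2}$, where $A\in1+2q\,\ZZ[2q]$ and $\rho=1+8q/(1+4q)$. We have $A\sim1$, $\rho-1\sim8q$ and $w(8q)=5/2$. By Lemma~\ref{lem:zeros}(a), the number of values of $m_2$ giving $c_u^{[k]}=0$ is at most three times the index of $\Lambda_r$. Each of them has probability $O(n^{-1/2})$. This proves \eqref{eq:goal} for $k\le n/P$.

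\section{The higher idempotents}\label{sec:high}

Now let $k>n/P$. We use the primes $p\in(2P,4P]$. There are more than $\log_2(2n)$ of them, so that any nonzero integer of absolute value at most $2n$ is prime to one of them.

\subsection{Expansion at infinity}
Define $\bar r$ by $n_{\bar r}=n$, and put $\xi=1/q$. As all blocks are shorter than $P$, the leading coefficient of $G_u$ is a $p$-adic unit. Hence $q^rG_u$ is a constant multiple of $q^{\bar r}\hat G_u$, with $\hat G_u\in1+\xi\ZZ_p[\xi]$. By \eqref{eq:family},
\[
\hat G_u=A\rho_1^{m_1}\rho_2^{m_2},\qquad \rho_1=\frac1{1+\xi/6},\qquad\rho_2=\frac{1+\xi/12}{1+\xi/4},
\]
where $A\in1+\xi\ZZ_p[\xi]$. Define
\[
\Lambda(\xi^i)=\frac{n!}{(n-2i)!}\,\II_{\bar r-i}(1)
\]
when $D_{\bar r-i}$ is defined, and $\Lambda(\xi^i)=0$ otherwise. By \eqref{eq:sym}, $c_u^{[k]}$ is a nonzero multiple of
\[
\Phi(m_1,m_2)=\Lambda(A\rho_1^{m_1}\rho_2^{m_2}).
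\]
This is a polynomial over $\QQ$, independent of $p$. Let $Z$ be the set of its zeros in $\ZZ^2\cap[0,n]^2$. We give $\xi$ the weight $\omega=\frac3{2(p-1)}$.

\begin{lemma}\label{lem:B}
For each $p\in(2P,4P]$, the index of $\Lambda$ is at most $B$, where $1\le B=O(PE)$.
\end{lemma}

\begin{proof}
We have $v(\Lambda(\xi^i))\ge v((2i)!)\ge2i/p-1$, so that
\begin{equation}\label{eq:lower}
v(\Lambda(\xi^i))-i\omega\ge i/(4p)-1 .
\end{equation}
Let $R=5pE$. We claim that $v(\II_{\bar r-i}(1))<E$ for some $i\le R$.

If $k\le n-2R$, apply Proposition~\ref{prop:gap} to $D_{\bar r-R}$ with $l=0$. Here $W_0=\omega_0=0$, $M_0=n-2R$ and $M_1\le n/p+2\le k-2E$. We find that $v(\II_{\bar r-R}(\eta^i))<E$ for some $i\le R$. The claim follows, since by \eqref{eq:rec} the quotients $D_{\bar r-R+i}/D_{\bar r-R}$ are monic polynomials of degree $i$ in $\ZZ[\eta]$.

If $k>n-2R$, take $i=\lfloor(n-k)/2\rfloor$. Then $\II_{\bar r-i}(1)$ is $2^\epsilon$ if $n-k$ is even, and $-2^{\epsilon-1}(k+1)\delta$ otherwise. By \eqref{eq:parity}, this is a nonzero integer, of absolute value less than $n^3$. The claim is proved.

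For this $i$, the valuation of $n!/(n-2i)!$ is at most $2R/(p-1)+\log_pn=O(E)$. Thus $\nu=O(E)$, and \eqref{eq:lower} gives $\iota=O(pE)$.
\end{proof}

\subsection{Zeros on lines}

\begin{lemma}\label{lem:lines}
Every line contains at most $3B$ points of $Z$, with the possible exception of a single line $m_1+m_2=\mathrm{const}$.
\end{lemma}

\begin{proof}
A line through two points of $Z$ has a primitive direction $(e_1,e_2)$ with $|e_i|\le n$. A step along it multiplies the argument of $\Lambda$ by
\[
\rho=\rho_1^{e_1}\rho_2^{e_2}=1-\frac{e_1+e_2}6\,\xi+\cdots\ \in\ZZ_p[[\xi]].
\]
If $e_1+e_2\ne0$, choose $p\nmid e_1+e_2$ and apply Lemma~\ref{lem:zeros}(a).

For the remaining direction, $\rho=\rho_2/\rho_1=1+\frac{\xi^2/72}{1+\xi/4}$. Given two lines $m_1+m_2=c$ and $m_1+m_2=c'$ meeting $Z$, choose $p\nmid c'-c$. Lemma~\ref{lem:zeros}(b), with $\sigma=\rho_1^{c'-c}$, shows that one of them contains at most $3B$ points of $Z$.
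\end{proof}

\subsection{An auxiliary curve}
The next argument is the $p$-adic determinant method \cite{BP,HB}. The idea of combining it with division by the defining function is borrowed from \cite{BN}.

\begin{lemma}\label{lem:curve}
The set $Z$ lies on a plane curve over $\QQ$ of degree at most $\mathsf d=\lceil P^3\rceil$.
\end{lemma}

\begin{proof}
Fix $p$, and write $\Phi=\sum_\gamma\phi_\gamma m^\gamma$, where $\gamma=(\gamma_1,\gamma_2)$. With $\lambda_i=\log\rho_i\sim-\xi/6$, we have $\phi_\gamma=\Lambda(A\lambda_1^{\gamma_1}\lambda_2^{\gamma_2})/(\gamma_1!\gamma_2!)$. By \eqref{eq:index},
\[
v(\phi_\gamma)\ge\nu+|\gamma|\omega/3,\qquad v(\phi_{(\iota,0)})\le\nu+\iota\omega .
\]
Choose $\theta_1,\theta_2\in(\omega/12,\omega/6)$ such that $1,\theta_1,\theta_2$ are linearly independent over $\QQ$. Give a term $bm^\gamma$ the value $v(b)-\theta\cdot\gamma$. Then $\Phi$ has a unique term of least value. Its exponent $\gamma^0$ satisfies $|\gamma^0|\le6\iota\le6B$.

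Call a monomial \emph{standard} if it is not divisible by $m^{\gamma^0}$. There are at most $6B$ standard monomials in each degree. On $Z$, the equation $\Phi=0$ allows us to replace $m^{\gamma^0}$ by terms whose values are larger by at least a fixed positive amount. Iterating, we find that each monomial $m^\alpha$ with $|\alpha|\le\mathsf d$ coincides on $Z$ with a convergent series $\sum b_{\alpha\gamma}m^\gamma$ of standard monomials, where
\[
v(b_{\alpha\gamma})\ge\theta\cdot\gamma-\theta\cdot\alpha\ge\frac\omega{12}|\gamma|-\frac\omega6\mathsf d .
\]

Let $\mu=\binom{\mathsf d+2}2$, and let $\Delta$ be the determinant of the values of these $\mu$ monomials at $\mu$ points of $Z$. The degrees of $\mu$ distinct standard monomials add up to at least $\mu(\mu-1)/(12B)-\mu$. The Cauchy--Binet formula then gives
\[
v(\Delta)\ge\frac\omega{12}\Bigl(\frac{\mu(\mu-1)}{12B}-\mu\Bigr)-\frac\omega6\mu\mathsf d\ \gg\ \mu\,\frac{P^4}E .
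\]
But $\Delta$ is an integer and $|\Delta|\le\mu!\,n^{\mu\mathsf d}$. If it were nonzero, its valuation would be $O(\mu P^3\log n)$, which is too small. So all these determinants vanish, and the monomials of degree at most $\mathsf d$ are linearly dependent on $Z$.
\end{proof}

\subsection{End of the proof}
We use the following bound of Castryck, Cluckers, Dittmann and Nguyen \cite[Theorem 3]{CCDN}. A plane curve of degree $e$, irreducible over $\QQ$, has $O(e^3X^{1/e}(\log X+e))$ integer points in $[-X,X]^2$ for $X\ge1$, with an absolute implied constant.

By Hoeffding's inequality, $(m_1,m_2)$ lies in a fixed square of side $O(n^{3/5})$, except with probability $o(1/n)$. The curve of Lemma~\ref{lem:curve} has degree $n^{o(1)}$. Its components of degree at least $2$ therefore contain at most $n^{3/10+o(1)}$ integer points of this square. By Lemma~\ref{lem:lines}, its linear components, other than the exceptional line, contain at most $n^{o(1)}$ points of $Z$.

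Each point has probability $O(1/n)$. The exceptional line has probability $O(n^{-1/2})$, since $m_1+m_2$ is binomial. This proves \eqref{eq:goal} for $k>n/P$, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Further remarks}

Accidental zeros occur in the Hausdorff series itself, and they can be exponentially numerous. Let $d=2$ and $n=6b+3$, and let $u$ have $2b$ blocks of length $1$, $2b$ blocks of length $2$, and one block of length $3$. By \eqref{eq:LNT}, $c_u^{[1]}$ is proportional to
\[
\int_{-1}^0q^{2b}(1+4q)^b(1+6q)\,dx=\frac1{2b+1}\Bigl[\bigl((1+2x)q\bigr)^{2b+1}\Bigr]_{-1}^0=0 .
\]
There are $2(4b+1)\binom{4b}{2b}\ge2^{2n/3-1}$ such words.

The bound of Theorem~\ref{thm:main} is optimal as a bound uniform in $k$, in the sense of Table~\ref{tab:support}. We do not claim that it gives the true number of accidental zeros for a fixed $k$. For $d=2$, $k=1$ and $n\equiv3\pmod6$, their proportion lies between $2^{-n/3-1}$ and $C_2\,n^{-1/2}$, and we do not know whether it is exponentially small.

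\end{document}
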